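# The sub-Laplacian on Heisenberg Bieberbach manifolds: multiplicities in all dimensions, rigidity in dimension three, and its failure in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takeuchi classified the three-dimensional Heisenberg Bieberbach manifolds and computed the joint spectrum of the sub-Laplacian $\Delta_b$ and the Reeb field on each of them. We give one closed formula for the joint spectrum in every dimension and for every holonomy group, including orbifolds and differential forms. We extend their classification to all dimensions when the holonomy is cyclic and acts freely on nonzero vectors. We then prove that a three-dimensional Heisenberg Bieberbach manifold is determined by the spectrum of $\Delta_b$ alone, among all closed Sasakian manifolds. In dimension five we construct pairs with the same $\Delta_b$-spectrum but different joint spectra and non-isomorphic fundamental groups.

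## 1. Introduction

### 1.1. Setting

Let $V=\mathbb C^d$, $\langle z,w\rangle=\sum z_a\bar w_a$ and $\mathbf e(u)=e^{2\pi iu}$. The pseudo-Hermitian automorphism group $G=\mathbb H\rtimes U(d)$ of the Heisenberg group $\mathbb H=V\times\mathbb R$ acts by
$$(b,s,A)(z,t)=(b+Az,\ s+t+2\operatorname{Im}\langle b,Az\rangle).$$
Put
$$T=\partial_t,\qquad Z_a=\partial_{z_a}+i\bar z_aT,\qquad \Delta_b=-\tfrac12\sum_a(Z_a\bar Z_a+\bar Z_aZ_a).$$

Let $\Gamma\subset G$ be discrete and cocompact. We call $M=\Gamma\backslash\mathbb H$ a *Heisenberg orbifold*. It is a *Heisenberg Bieberbach manifold* if $\Gamma$ is torsion-free. Rescaling the contact form amounts to conjugating $\Gamma$ by a dilation, so we need no scale parameter.

By Auslander's theorem [2], $\Lambda=\Gamma\cap\mathbb H$ is a lattice and the holonomy group $F=\Gamma/\Lambda\subset U(d)$ is finite. The lattice $\Lambda$ meets the centre of $\mathbb H$ in $c\mathbb Z$ for some $c>0$, and it projects onto a lattice $L\subset V$. The commutator form
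$$E(u,v)=\tfrac4c\operatorname{Im}\langle u,v\rangle$$
is integral on $L$. The group $\Pi=\Gamma/c\mathbb Z\subset V\rtimes U(d)$ is crystallographic, and $\mathcal O=\Pi\backslash V$ is the flat *base orbifold*. We call $\Gamma$ a *lift* of $(\Pi,c)$.

Suppose $g\in\Pi$ fixes $z\in V$. An element $(b,s,A)\in\Gamma$ over $g$ translates the line $\{z\}\times\mathbb R$ by some amount $\tau$. Set
$$\epsilon_z(g)=\mathbf e(\tau/c)=\mathbf e\big(s/c+\tfrac12E(b,Az)\big).\tag{1}$$
This defines a character of the finite stabilizer $\Pi_z$, and $\epsilon_{hz}(hgh^{-1})=\epsilon_z(g)$ for $h\in\Pi$. The root of unity $\epsilon_z(g)$ depends continuously on $z$, so it is constant on the fixed subspace of $g$.

The kernel of $\epsilon_z$ is isomorphic to the stabilizer of $(z,t)$ in $\Gamma$. A torsion element of $\Gamma$ preserves some vertical line and hence fixes it pointwise. Therefore **$\Gamma$ is torsion-free if and only if every $\epsilon_z$ is injective**.

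### 1.2. Previous results

Folland [10] computed the joint spectrum of $\Delta_b$ and $i^{-1}T$ when $F=1$. For $d=1$, Suzuki [16] treated some manifolds with $|F|=2,4$. Suzuki and Takeuchi [17] then classified all torsion-free $\Gamma$ with $d=1$ up to conjugacy, and computed the multiplicities case by case using theta functions and Gauss sums. To my knowledge, these are the most general previous results on the joint spectrum of these spaces. The classification of the three-dimensional groups up to isomorphism is in [8]. The lowest Landau level has also been counted on particular toroidal orbifolds in the physics literature [1, 15].

For the inverse problem, Gordon and Wilson [12] studied the Riemannian Laplacian on Heisenberg nilmanifolds. They proved rigidity within that class in dimension three and found isospectral examples in higher dimensions. Isospectral examples are also known for sub-Laplacians on pseudo $H$-type nilmanifolds [5] and for the Kohn Laplacian on spherical space forms [13]. The first two heat invariants of $\Delta_b$ in dimension three are treated in [4, 6].

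### 1.3. New results

For $A\in F$ let $V^A=\ker(1-A)$, $d_A=\dim_{\mathbb C}V^A$ and $L^A=L\cap V^A$. Let $\det'(1-A)$ be the determinant of $1-A$ on $(V^A)^\perp$. A point has volume $1$.

The element $A$ acts on $V/L$ by an affine map $z\mapsto b_A+Az$. Let $\mathcal Y_A$ be the finite, possibly empty, set of components of its fixed locus. For $Y\in\mathcal Y_A$ put $\epsilon(A,Y)=\epsilon_z(g)$, where $z$ lies over $Y$ and $g\in\Pi_z$ has linear part $A$.

Let $\rho$ be a finite-dimensional unitary representation of $F$. The operators $\Delta_b$ and $T$ act componentwise on vector-valued functions satisfying $f\circ\gamma=\rho(A)f$ for all $\gamma=(b,s,A)\in\Gamma$.

**Theorem A (multiplicities).** *For every $d$, $\Gamma$ and $\rho$, each joint eigenvalue of $(\Delta_b,i^{-1}T)$ has the form $(\mu,0)$ or*
$$\Big(\frac{2\pi|n|}c(2k+d),\ \frac{2\pi n}c\Big),\qquad n\in\mathbb Z\setminus\{0\},\quad k\in\mathbb Z_{\ge0}.$$
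*For $n\ge1$ the multiplicities $m(n,k)$ of the latter are given by*
$$\sum_{k\ge0}m(n,k)q^k=\frac1{|F|}\sum_{A\in F}\frac{\overline{\operatorname{tr}\rho(A)}\,(4n/c)^{d_A}\operatorname{vol}(V^A/L^A)}{\det'(1-A)\,\det(1-qA^{-1})}\sum_{Y\in\mathcal Y_A}\epsilon(A,Y)^n.\tag{2}$$
*For $n\le-1$, replace $(n,\rho)$ by $(|n|,\bar\rho)$. With $L^*$ the dual lattice for $\operatorname{Re}\langle\,,\rangle$, the multiplicity of $(\mu,0)$ is*
$$m_0(\mu)=\frac1{|F|}\sum_{A\in F}\overline{\operatorname{tr}\rho(A)}\sum_{\substack{\xi\in L^*\cap V^A\\ \pi^2|\xi|^2=\mu}}\mathbf e(\operatorname{Re}\langle b_A,\xi\rangle).\tag{3}$$

On $(0,l)$-forms the Kohn Laplacian acts on coefficients as $\Delta_b+i(d-2l)T$, in the normalization of [11]. Taking $\rho=\bigwedge^lV$ therefore gives its spectrum too.

Formula (3) is the known formula for flat spaces [14]. The case $k=0$ of (2) can also be obtained from the holomorphic Lefschetz theorem [3]. We give a direct proof in the style of Selberg's trace formula. Outside Theorem A and its proof, $\rho$ is trivial.

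For the classification, let all eigenvalues of $A\in U(d)$ be primitive $r$-th roots of unity, with $r\ge2$. Let $L$ be an $A$-invariant lattice on which $E$ is integral, and put $\Pi=L\rtimes\langle A\rangle$. If the holonomy of $\Gamma$ is nontrivial, cyclic and free on $V\setminus\{0\}$, then moving a fixed point of a generator to $0$ makes $\Gamma$ a lift of such a pair $(\Pi,c)$. For $d=1$ this covers every $F\ne1$.

As in the Appell–Humbert theorem, a *semicharacter* is a map $\sigma:L\to U(1)$ with
$$\sigma(b+b')=\sigma(b)\sigma(b')\,\mathbf e\big(\tfrac12E(b,b')\big).$$
For an $A$-invariant semicharacter $\sigma$ and $\beta\in\mathbb Z/r$, put
$$\Lambda_\sigma=\{(b,s):b\in L,\ \mathbf e(s/c)=\sigma(b)\},\qquad \Gamma_{\sigma,\beta}=\langle\Lambda_\sigma,\ (0,\beta c/r,A)\rangle .$$
For a prime $p\mid r$ put $A_p=A^{r/p}$. On the $\mathbb F_p$-vector space $W_p=(1-A_p)^{-1}L/L$ define $\mathbb F_p$-valued functions $B_p$ and $Q_p$ by
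$$B_p(z,z')=pE((1-A_p)z,z'),\qquad \mathbf e(Q_p(z)/p)=\sigma((1-A_p)z)\,\mathbf e\big(\tfrac12E(z,A_pz)\big).$$

**Theorem B (classification).**

*(a) The lifts of $(\Pi,c)$ are exactly the groups $\Gamma_{\sigma,\beta}$. Such a group is torsion-free if and only if $\beta+Q_p$ has no zero on $W_p$ for each prime $p\mid r$.*

*(b) Torsion-free lifts exist if and only if $B_2=0$ when $r$ is even, and $\operatorname{rank}B_p\le1$ for every odd $p\mid r$. In that case let $\nu$ be the number of nonzero forms $B_p$. The number of torsion-free lifts is $p\,\varphi(r)/2$ if $r$ is a power of $p$ and $\nu=1$. Otherwise it is $\varphi(r)/2^\nu$.*

*(c) Two lifts are conjugate in the CR automorphism group $\mathbb H\rtimes(U(d)\times\mathbb R_{>0})$ if and only if they are related by the following moves:*

- *$(\sigma,\beta)\mapsto(\sigma\circ U,h\beta)$, where $U\in U(d)$, $UL=L$ and $UAU^{-1}=A^h$;*
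- *$(\sigma,\beta)\mapsto(\sigma\cdot\mathbf e(E(\cdot,z)),\beta')$, where $(1-A)z\in L$ and $\mathbf e((\beta'-\beta)/r)=\sigma((1-A)z)\,\mathbf e(\frac12E(z,Az))$.*

For $d=1$ put $N=4\operatorname{vol}(V/L)/c$. Then $B_2=0$ means $2\mid N$, and $B_3=0$ means $3\mid N$. These are the congruences found in [17]. The rank obstruction at odd primes appears only when $d\ge2$.

Now let $d=1$. A cone point of $\mathcal O$ has an order $\alpha\in\{2,3,4,6\}$. It also has a label $\beta\in\mathbb Z/\alpha$, defined by $\epsilon_z(g)=\mathbf e(\beta/\alpha)$ for the rotation $g$ through $2\pi/\alpha$.

We call two Heisenberg orbifolds *isometric* if their groups are conjugate under the group generated by $G$ and $\iota(z,t)=(\bar z,-t)$. The map $\iota$ reverses both the contact form and the complex structure, and it commutes with $\Delta_b$.

**Theorem C (dimension three).**

*(a) For three-dimensional Heisenberg orbifolds $M,M'$, the following are equivalent:*

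1. *they have the same $\Delta_b$-spectrum;*
2. *they have the same joint spectrum;*
3. *$c=c'$, the bases are isometric, and the multisets of pairs $(\alpha,\beta)$ agree.*

*(b) These conditions force $M$ and $M'$ to be isometric, unless the multiset is $\{(2,0),(2,0),(2,1),(2,1)\}$. In that case the orbifolds are singular, and the isospectral set consists of at most three isometry classes. It consists of exactly three for generic $L$.*

*(c) A closed Sasakian manifold with the same $\Delta_b$-spectrum as a three-dimensional Heisenberg Bieberbach manifold $M$ is a Heisenberg Bieberbach manifold isometric to $M$.*

**Theorem D (dimension five).** *There are infinitely many pairs $M_1,M_2$ of five-dimensional Heisenberg Bieberbach manifolds with holonomy $\mathbb Z/5$ such that:*

*(a) $M_1$ and $M_2$ have the same $\Delta_b$-spectrum;*

*(b) their joint spectra differ, as do the spectra of their Kohn Laplacians on functions, and the spectra of their Riemannian Laplacians $\Delta_b-\varepsilon T^2$ for every $\varepsilon>0$;*

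*(c) their fundamental groups are not isomorphic.*

I know of no earlier pair of Sasakian manifolds with equal $\Delta_b$-spectra and different joint spectra. Such a pair cannot come from Sunada's method applied to pseudo-Hermitian automorphisms, since that method preserves the joint spectrum.

## 2. Proof of Theorem A

The equivariant functions are the image of the projection
$$f\longmapsto\frac1{|F|}\sum_{A\in F}\rho(A)^{-1}f\circ\gamma_A$$
on vector-valued functions on $\Lambda\backslash\mathbb H$, where $\gamma_A\in\Gamma$ has linear part $A$. So it suffices to compute the trace of $\gamma_A^*$ on each scalar joint eigenspace of $\Lambda\backslash\mathbb H$.

Let $\mathscr H_n\subset L^2(\Lambda\backslash\mathbb H)$ be the subspace on which $T=i\lambda$, where $\lambda=2\pi n/c$.

The space $\mathscr H_0$ has the basis $e_\xi(z)=\mathbf e(\operatorname{Re}\langle z,\xi\rangle)$, $\xi\in L^*$. We have $\Delta_be_\xi=\pi^2|\xi|^2e_\xi$ and $\gamma_A^*e_\xi=e_\xi(b_A)e_{A^{-1}\xi}$. This gives (3). Complex conjugation reduces negative $n$ to positive $n$, so assume $n\ge1$.

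**Step 1: reduction to the lowest level.** On $\mathscr H_n$ we have
$$\bar Z_a^*=-Z_a,\qquad[\bar Z_a,\bar Z_{a'}^*]=2\lambda\delta_{aa'},\qquad\Delta_b=d\lambda+\sum_a\bar Z_a^*\bar Z_a .$$
By subellipticity, $\Delta_b$ has an orthonormal basis of smooth eigenfunctions. Each $\bar Z_a$ lowers the eigenvalue by $2\lambda$. An eigenfunction $f$ with eigenvalue $\mu>d\lambda$ equals $(\mu-d\lambda)^{-1}\sum\bar Z_a^*\bar Z_af$. Hence the eigenvalues have the form $(2k+d)\lambda$.

Write $\mathscr H_{n,k}$ for the eigenspaces and $Z_v=\sum v_aZ_a$. The same argument shows that
$$\operatorname{Sym}^kV\otimes\mathscr H_{n,0}\to\mathscr H_{n,k},\qquad v_1\cdots v_k\otimes f\mapsto Z_{v_1}\cdots Z_{v_k}f,$$
is onto. It is injective because, for multi-indices $I,J$ and $f,f'\in\mathscr H_{n,0}$,
$$\langle Z^If,Z^Jf'\rangle=\delta_{IJ}\,I!\,(2\lambda)^{|I|}\langle f,f'\rangle .$$
Since $\gamma_A^*Z_v=Z_{A^{-1}v}\gamma_A^*$, we obtain
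$$\sum_k\operatorname{tr}(\gamma_A^*|\mathscr H_{n,k})\,q^k=\frac{\operatorname{tr}(\gamma_A^*|\mathscr H_{n,0})}{\det(1-qA^{-1})}.\tag{4}$$

**Step 2: the projection onto the lowest level.** For $x=(z,t)$ and $x'=(z',t')$, consider the Bargmann–Fock kernel
$$K(x,x')=(4n/c)^d\exp\Big(\lambda\big[i(t-t'+2\operatorname{Im}\langle z,z'\rangle)-|z-z'|^2\big]\Big).$$
It is a $U(d)$-invariant function of $x'^{-1}x$, so it is $G$-invariant. For $f\in\mathscr H_n$ put
$$Pf(x)=\int_VK(x,x')f(x')\,dz',$$
where the integrand does not depend on $t'$. Then $P$ is a self-adjoint operator on $\mathscr H_n$, and $\bar Z_aP=0$ for all $a$.

Any $f\in\mathscr H_{n,0}$ is bounded and equals $e^{\lambda(it-|z|^2)}h(z)$ with $h$ entire. Since $4n/c=2\lambda/\pi$, the mean value property gives $Pf(0)=h(0)=f(0)$. Applying the same computation to the left translates of $f$ gives $Pf=f$. So $P$ is the orthogonal projection onto $\mathscr H_{n,0}$.

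For $g\in G/c\mathbb Z$ put $k_g(z)=K(gx,x)$. Let $\Pi(A)\subset\Gamma/c\mathbb Z$ be the set of elements with linear part $A$, and let $\mathcal D$ be a bounded fundamental domain for $L$. Periodizing the kernel gives
$$\operatorname{tr}(\gamma_A^*|\mathscr H_{n,0})=\operatorname{tr}(\gamma_A^*P)=\sum_{g\in\Pi(A)}\int_{\mathcal D}k_g(z)\,dz .$$
The sum converges absolutely because $|k_g(z)|=(4n/c)^de^{-\lambda|gz-z|^2}$.

**Step 3: orbital integrals.** We have $k_{h^{-1}gh}(z)=k_g(hz)$. The group $L$ acts on $\Pi(A)$ by conjugation, and every stabilizer is $L^A$, which is a lattice in $V^A$. Hence $k_g$ is $L^A$-periodic, and the trace equals
$$\sum_{[g]}\int_{V/L^A}k_g(z)\,dz,$$
summed over the $L$-conjugacy classes in $\Pi(A)$.

Conjugating $g=(b,s,A)$ by an element of $\mathbb H$ only translates $k_g$. To evaluate one integral we may therefore assume $b\in V^A$. Write $z=u+w$ with $u\in V^A$ and $w\perp V^A$. Then
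$$k_g(z)=(4n/c)^d\exp\Big(\lambda\big[is-|b|^2+4i\operatorname{Im}\langle b,u\rangle-2\langle(1-A)w,w\rangle\big]\Big).$$
The dependence on $u$ is through a character of the torus $V^A/L^A$. Since $V^A$ is a complex subspace, this character is trivial only if $b=0$, that is, only if $g$ has a fixed point in $V$. In all other cases the integral vanishes.

If $b=0$, each eigenvalue $a\ne1$ of $A$ contributes the factor
$$\int_{\mathbb C}e^{-2\lambda(1-a)|w|^2}dw=\frac{c}{4n(1-a)}.$$
The orbital integral is then
$$\mathbf e(s/c)^n\,\frac{(4n/c)^{d_A}\operatorname{vol}(V^A/L^A)}{\det'(1-A)}.$$

Finally, the preimage in $V$ of the fixed locus of $A$ on $V/L$ is the disjoint union of the fixed subspaces of the elements of $\Pi(A)$. So the classes $[g]$ with a fixed point correspond bijectively to the components $Y\in\mathcal Y_A$, and $\mathbf e(s/c)=\epsilon(A,Y)$. Together with (4), this proves (2). ∎

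## 3. Proof of Theorem B

**(a)** A lift meets $\mathbb H$ in $\Lambda_\sigma$ for a unique semicharacter $\sigma$. It contains an element $(0,s,A)$, with $s$ unique modulo $c$. Taking the $r$-th power gives $s=\beta c/r$. This element normalizes $\Lambda_\sigma$ exactly when $\sigma\circ A=\sigma$. Conversely, every such pair $(\sigma,\beta)$ defines a lift.

Since $\sum_{h=0}^{p-1}A_p^h=0$, the group $W_p$ is killed by $p$. The subgroups of order $p$ in $\Pi$ are generated by the elements $g_z=((1-A_p)z,A_p)$ with $z\in(1-A_p)^{-1}L$. By (1),
$$\epsilon_z(g_z)=\mathbf e(\beta/p)\,\sigma((1-A_p)z)\,\mathbf e\big(\tfrac12E(z,A_pz)\big).$$
The left side is a $p$-th root of unity and is invariant under conjugation in $\Pi$. So $Q_p$ is a well-defined $A$-invariant function on $W_p$, and
$$\epsilon_z(g_z)=\mathbf e\big((\beta+Q_p(z))/p\big).\tag{5}$$
A character of a finite group is injective exactly when it is nontrivial on every subgroup of prime order. The criterion in §1.1 now gives (a).

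**(b)** Semicharacters exist. In a basis $(e_a)$ of $L$, one is
$$\sigma\Big(\sum n_ae_a\Big)=\mathbf e\Big(\tfrac12\sum_{a<a'}n_an_{a'}E(e_a,e_{a'})\Big).$$
Because $1-A$ is injective on $L$, the character $(\sigma\circ A)/\sigma$ equals $\theta\circ(1-A)$ for some character $\theta$ of $L$. Then $\sigma\theta$ is invariant. So invariant semicharacters exist, and the characters of $L/(1-A)L$ act simply transitively on them.

For $b=(1-A_p)z$ and $b'=(1-A_p)z'$ we have
$$E(b,b')+E(z,A_pz')+E(z',A_pz)=2E(b,z').$$
It follows that
$$Q_p(z+z')-Q_p(z)-Q_p(z')=B_p(z,z'),\qquad Q_p(0)=0 .$$
In particular, $B_p$ is a well-defined $A$-invariant symmetric bilinear form.

For $p=2$, the function $\beta+Q_2$ has no zero exactly when $Q_2=0$ and $\beta$ is odd. This requires $B_2=0$. When $B_2=0$, the function $l_2:=Q_2$ is an invariant linear form.

For odd $p$, write $Q_p(z)=\frac12B_p(z,z)+l_p(z)$, where $l_p$ is linear and invariant. If $l_p$ is nonzero on the radical of $B_p$, then $Q_p$ is onto. Otherwise we can complete the square. If the rank is at least two, $Q_p$ is again onto, since a nondegenerate binary form over $\mathbb F_p$ represents every element. Two cases remain:

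- $B_p=0$ and $l_p=0$. Then $p-1$ residues of $\beta$ modulo $p$ are allowed.
- $Q_p=ay^2+a'y$, where $y$ is a nonzero linear form and $a\ne0$. Then $Q_p$ takes $(p+1)/2$ values, so $(p-1)/2$ residues are allowed.

This proves that the rank conditions are necessary. Assume they hold, and call $\sigma$ *admissible* if each $l_p$ vanishes on the radical of $B_p$. An admissible $\sigma$ gives a torsion-free group for exactly $\varphi(r)/2^\nu$ values of $\beta$, and any other $\sigma$ gives none. It remains to count the admissible $\sigma$.

Suppose $r$ is not a prime power. The $r$-th cyclotomic polynomial has value $1$ at $1$, so $1-A$ is invertible on $L$ and on every $W_p$. Hence $\sigma$ is unique and every $l_p$ vanishes.

Suppose $r$ is a power of $p$. Under $W_p\cong L/(1-A_p)L$, the characters of $L/(1-A)L$ are exactly the invariant characters of $W_p$. So $\sigma\mapsto l_p$ is a bijection onto the invariant linear forms. If $B_p=0$, exactly one $\sigma$ is admissible. If $B_p$ has rank one, then $y\circ A=\pm y$, and the sign is $+$ because $r$ is odd. So exactly $p$ semicharacters are admissible. This proves (b).

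**(c)** A conjugation between two lifts preserves $c$, so its dilation factor is $1$. Its image $(z,U)\in V\rtimes U(d)$ must normalize $\Pi$. This holds exactly when $UL=L$, $U$ normalizes $\langle A\rangle$, and $(1-A)z\in L$.

Conjugation by $U$ gives the first move. For the second, note that
$$(z,0)^{-1}(b,s)(z,0)=(b,\ s+cE(b,z)).\tag{6}$$
This gives the new semicharacter. The new value of $\mathbf e(\beta/r)$ is $\epsilon_z\big(((1-A)z,A)\big)$, which is computed by (1). ∎

## 4. Proof of Theorem C

### 4.1. One formula for all three-dimensional cases

Let $d=1$ and $\delta=4\operatorname{area}(\mathcal O)/c$. For odd $u$ put $g_\alpha(u)=\frac12-\{u/2\alpha\}$, where the braces denote the fractional part. We claim that, for $n\ge1$,
$$m(\pm n,k)=\delta n+\sum_{\text{cone points}}g_\alpha(2k+1-2n\beta).\tag{7}$$
This contains all the formulas for $m(n,k)$ in [17].

In (2), the identity element contributes $\delta n$. A cone point has $|F|/\alpha$ preimages in $V/L$. With $\zeta=\mathbf e(1/\alpha)$ and $v=k-n\beta$, they contribute
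$$\frac1\alpha\sum_{h=1}^{\alpha-1}\frac{\zeta^{-hv}}{1-\zeta^h}=\frac{\alpha-1}{2\alpha}-\Big\{\frac v\alpha\Big\}=g_\alpha(2v+1).$$
The first equality holds at $v=0$ by pairing $h$ with $\alpha-h$. Both sides have period $\alpha$, and both decrease by $1/\alpha$ under $v\mapsto v+1$ when $\alpha\nmid v+1$. This proves (7).

The $\Delta_b$-eigenvalue depends only on the product $n(2k+1)$. So define
$$S_{\alpha,\beta}(\ell)=\sum_{nj=\ell,\ j\text{ odd}}g_\alpha(j-2n\beta),$$
where $n,j$ are positive integers. The next lemma shows that this summation loses no information.

**Lemma.** *The fifteen functions $S_{\alpha,\beta}$, with $\alpha\in\{2,3,4,6\}$ and $\beta\in\mathbb Z/\alpha$, are linearly independent.*

*Proof.* Let $\chi_D$ be the primitive quadratic character of discriminant $D$, and let $\mathcal L_D$ be its Dirichlet series. Let $\mathcal L_1$ be the Riemann zeta function. Put $\vartheta(u)=\cos(2\pi u/3)$ and
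$$h_2=\chi_{-4},\qquad h_3=\chi_{-3},\qquad h_4=\chi_{-8},\qquad h_6=\chi_{-4}\vartheta .$$
On odd integers,
$$g_2=\tfrac14h_2,\qquad g_3=\tfrac13h_3,\qquad g_4=\tfrac18h_2+\tfrac14h_4,\qquad g_6=\tfrac1{12}h_2+\tfrac16h_3-\tfrac13h_6 .$$
This system is triangular. So it suffices to prove independence of the series
$$D_{\alpha,\beta}=\sum_{n\ge1}\ \sum_{j\ge1\text{ odd}}h_\alpha(j-2n\beta)(nj)^{-s}.$$

For odd $j$ and any integer $v$ we have the addition formulas
$$\begin{aligned}
h_2(j-2v)&=(-1)^v\chi_{-4}(j),\\
h_3(j-2v)&=\chi_{-3}(j)\vartheta(v)+\vartheta(j)\chi_{-3}(v),\\
h_4(j-2v)&=\chi_{-8}(j)\cos(\pi v/2)-\chi_8(j)\chi_{-4}(v),\\
h_6(j-2v)&=(-1)^v\big[\chi_{-4}(j)\vartheta(j)\vartheta(v)-\tfrac34\chi_{12}(j)\chi_{-3}(v)\big].
\end{aligned}$$
Put $x=2^{-s}$, $y=3^{-s}$ and
$$P_1=\mathcal L_1\mathcal L_{-4},\quad P_2=\mathcal L_1\mathcal L_{-3},\quad P_3=\mathcal L_1\mathcal L_{-8},\quad P_4=\mathcal L_{-4}\mathcal L_8,\quad P_5=\mathcal L_{-3}\mathcal L_{12}.$$
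Using $(-1)^n=2\cdot1_{2\mid n}-1$ and $\vartheta(n)=\frac12(3\cdot1_{3\mid n}-1)$, we obtain the following table.

| $(\alpha,\beta)$ | $D_{\alpha,\beta}$ |
|---|---|
| $(2,0)$ | $P_1$ |
| $(2,1)$ | $(2x-1)P_1$ |
| $(3,0)$ | $(1+x)P_2$ |
| $(3,1)$ | $(3y-1)P_2$ |
| $(3,2)$ | $x(3y-1)P_2$ |
| $(4,0)$ | $P_3$ |
| $(4,2)$ | $(2x-1)P_3$ |
| $(4,\pm1)$ | $x(2x-1)P_3\mp P_4$ |
| $(6,0)$ | $-\frac12(1+3y)P_1$ |
| $(6,3)$ | $-\frac12(1+3y)(2x-1)P_1$ |
| $(6,\pm2)$ | $\frac14(1-9y^2)P_1\pm\frac34P_5$ |
| $(6,\pm1)$ | $\frac14(1-9y^2)(2x-1)P_1\pm\frac34(2x+1)P_5$ |

The $P_i$ are linearly independent over $\mathbb C[x,y]$. To see this, suppose $\sum U_iP_i=0$. Let $C_i\in\mathbb C[[x,y]]^\times$ be the product of the Euler factors of $P_i$ at $2$ and $3$. For a prime $p\ge5$, collecting the terms with index $2^a3^bp$ gives
$$\sum_iU_iC_i\,c_i(p)=0,$$
where $c_1,\dots,c_5$ are
$$1+\chi_{-4},\quad1+\chi_{-3},\quad1+\chi_{-8},\quad\chi_{-4}+\chi_8,\quad\chi_{-3}+\chi_{12}.$$
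These five functions on $(\mathbb Z/24)^\times$ are independent, because distinct characters are independent. Every class in $(\mathbb Z/24)^\times$ contains a prime. Hence all $U_i=0$.

Now suppose $\sum w_{\alpha,\beta}D_{\alpha,\beta}=0$, and consider the coefficient of each $P_i$.

- The coefficient of $P_2$ gives $w_{3,\beta}=0$ for all $\beta$.
- The coefficients of $P_3$ and $P_4$ give $w_{4,\beta}=0$ for all $\beta$.
- The six products of $\{1,\,2x-1\}$ with $\{1,\,1+3y,\,1-9y^2\}$ are independent. So the coefficient of $P_1$ gives $w_{2,0}=w_{2,1}=w_{6,0}=w_{6,3}=0$, and $w_{6,\beta}+w_{6,-\beta}=0$ for $\beta=1,2$.
- The coefficient of $P_5$ gives $w_{6,\beta}=w_{6,-\beta}$ for $\beta=1,2$.

So all the $w_{\alpha,\beta}$ vanish. ∎

### 4.2. Proof of (a)

The function $m_0$ records the spectrum of one quarter of the flat Laplacian on $\mathcal O$. So condition 3 implies condition 2 by (7), and condition 2 clearly implies condition 1. Assume condition 1.

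By (7), the multiplicity of $\mu>0$ as an eigenvalue of $\Delta_b$ is $m_0(\mu)$ if $\mu\notin\frac{2\pi}c\mathbb Z$. If $\mu=2\pi\ell/c$, it is $m_0(\mu)+2a(\ell)$, where
$$a(\ell)=\sum_{n(2k+1)=\ell}m(n,k)=\delta\sum_{nj=\ell,\ j\text{ odd}}n+\sum_{\text{cone points}}S_{\alpha,\beta}(\ell).$$

**Step 1: $c=c'$ and $\delta=\delta'$.** A circle meets each lattice line at most twice, so $m_0(\mu)=O(\mu^{1/2})$. There are at most four cone points, so $a(\ell)\ge m(\ell,0)\ge\delta\ell-2$. Thus a sufficiently large $\mu$ has multiplicity greater than $\mu^{3/4}$ exactly when $\mu\in\frac{2\pi}c\mathbb Z$. This determines $c$.

For prime $\ell$, the multiplicity of $2\pi\ell/c$ is $2\delta\ell+O(\ell^{1/2})$. This determines $\delta$.

**Step 2: $a=a'$ and $m_0=m_0'$.** By Step 1, $S=a-a'$ is a linear combination of the $S_{\alpha,\beta}$. Isospectrality gives
$$2S(\ell)=m_0'(2\pi\ell/c)-m_0(2\pi\ell/c).$$
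If $m_0(2\pi\ell/c)\neq0$, then $\ell$ is a value of the binary quadratic form $\frac{\pi c}2|\xi|^2$ on $L^*$. Its Gram determinant is $(2\pi/N)^2$, where $N=4\operatorname{vol}(V/L)/c$ is a positive integer. Since $\pi^2$ is irrational, this form does not have rational coefficients.

A binary form that takes rational values on three pairwise non-proportional lattice vectors has rational coefficients. So the vectors on which our form is rational lie on at most two lines. Its positive rational values therefore lie in at most two classes of $\mathbb Q^\times/\mathbb Q^{\times2}$. The same holds for $M'$. Hence $S$ is supported on at most four square classes.

Fix $\ell$. Every $g_\alpha$ has period dividing $24$. Hence $S(\ell p)=2S(\ell)$ for each prime $p\equiv1\pmod{24}$ not dividing $\ell$. There are infinitely many such primes, and the numbers $\ell p$ lie in distinct square classes. So $S(\ell)=0$. Thus $a=a'$, and then $m_0=m_0'$.

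**Step 3: the cone points and the base.** By the Lemma, the multisets of pairs $(\alpha,\beta)$ agree. In particular $F=F'$. The bases have the same area $c\delta/4$. If $|F|\ge3$, the lattice is square or hexagonal, so the area determines the base.

If $|F|\le2$, then $|F|\,m_0(\mu)$ counts the $\xi\in L^*$ with $\pi^2|\xi|^2=\mu$, for $\mu>0$. This gives the length of a shortest nonzero vector. After removing the multiples of that vector, it gives the length of a shortest independent one. These two vectors form a basis, and their lengths and the covolume determine $L^*$ up to isometry. So the bases are isometric, and condition 3 holds. ∎

### 4.3. Proof of (b)

Conjugation by $\iota$ reverses both rotation angles and vertical translations, so it preserves the labels. By condition 3 we may therefore assume $\Pi=\Pi'$.

Two lifts of $(\Pi,c)$ differ by a character of $\Pi$. Explicitly, if $(b,s,A)\in\Gamma$ and $(b,s',A)\in\Gamma'$, put $\theta(b,A)=\mathbf e((s'-s)/c)$. Every character arises from a unique lift $\Gamma'$, and $\epsilon'_z=\theta\epsilon_z$ on $\Pi_z$.

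If $F=1$, every character of $L$ has the form $\mathbf e(E(\cdot,z))$ with $z\in V$. So the lifts are conjugate by (6).

If $F\ne1$, then $\Pi$ is generated by rotations. So a lift is determined by its labelling of the cone points. The orientation-preserving isometries of $\mathcal O$ come from elements of $G$, and they act on labellings as follows.

- For cone orders $(2,3,6)$, the multiset already determines the labelling.
- For $(2,4,4)$, a translation exchanges the two points of order four.
- For $(3,3,3)$, translations and $z\mapsto-z$ realize all permutations.
- For $(2,2,2,2)$, translations by $\frac12L/L$ act simply transitively on the four points.

So the multiset determines the isometry class, except for four points of order two with labels $0,0,1,1$. There the six labellings form three orbits under $\frac12L/L$.

In this last case $\Pi$ is generated by four involutions with product $1$ and no further relations. So a character can change any even number of labels, and all six labellings occur as soon as one does. They do occur whenever $E$ is even on $L$, because Theorem B then provides the labelling $1,1,1,1$.

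The singular locus of $M$ lies over the two points labelled $0$, and their distance in $\mathcal O$ is an isometry invariant. The three possible distances are the minimal lengths in the three nonzero classes of $\frac12L/L$. These are distinct for generic $L$. ∎

### 4.4. Proof of (c)

We use the small-time heat expansion in [7, Theorem A and its proof], which gives the following. On a closed pseudo-Hermitian manifold of dimension $2d+1$, the heat kernel of $\Delta_b$ has a uniform expansion on the diagonal,
$$e^{-t\Delta_b}(x,x)\sim t^{-d-1}\sum_{j\ge0}a_j(x)t^j,\qquad a_0>0 .$$
In privileged coordinates, $a_j(x)$ is a finite sum of Duhamel convolutions of the Heisenberg heat kernel with the homogeneous Taylor terms of $\Delta_b$, of total weight $2j$.

Let $M'$ be a closed Sasakian manifold isospectral to $M$. It is connected because the eigenvalue $0$ is simple. It has dimension three by the leading term of the heat trace.

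Locally $M'$ is the product of a Riemannian surface and an interval, with contact form $dt+\eta$, where $d\eta$ is a fixed multiple of the area form. The operator $\Delta_b$ is a fixed multiple of the horizontal lift of the surface Laplacian. Let $R$ be the Gauss curvature of the surface, regarded as a function on $M'$.

Use geodesic normal coordinates on the surface and the radial gauge for $\eta$. These are privileged coordinates. In them, the Taylor coefficients of $\Delta_b$ are universal polynomials in the tensors $\nabla^iR$, where $\nabla^iR$ has weight $i+2$. So $a_2$ is a rotation-invariant polynomial of weight four, and hence
$$a_2=C_1R^2+C_2\Delta_bR$$
with universal constants $C_1,C_2$. The constant term of the heat trace is therefore $C_1\int R^2$.

To see that $C_1\ne0$, consider the standard CR sphere $S^3$. Up to a common factor, its eigenvalues are $uv-1$ with multiplicity $(u+v)/2$, where $u,v$ run over the positive odd integers [9]. After rescaling $t$, its heat trace is
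$$e^t\sum_{u,v}u\,e^{-tuv}.$$
The Mellin transform of the sum is
$$\Gamma(s)(1-2^{-s})(1-2^{1-s})\zeta(s)\zeta(s-1),$$
where here $\Gamma$ and $\zeta$ are the functions of Euler and Riemann. In $\operatorname{Re}s\ge-\frac12$ its only pole is at $s=2$, with residue $\pi^2/16$. So the trace is
$$e^t\Big(\frac{\pi^2}{16t^2}+O(t^{1/2})\Big),$$
whose constant term $\pi^2/32$ is nonzero.

On $M$ we have $R=0$. Hence $\int_{M'}R^2=0$, so $M'$ is locally modelled on $(G,\mathbb H)$. Since $G$ preserves a Riemannian metric and $M'$ is closed, this structure is complete. Thus $M'=\Gamma'\backslash\mathbb H$ with $\Gamma'$ torsion-free. No label of a torsion-free group is $0$, so part (b) shows that $M'$ is isometric to $M$. ∎

## 5. Proof of Theorem D

**Construction.** Let $\zeta=\mathbf e(1/5)$ and $A=\operatorname{diag}(\zeta,\zeta^2)$. Define an odd function $\psi$ on $\mathbb Z/5$ by
$$\psi(\pm1)=\pm1,\qquad\psi(0)=\psi(\pm2)=0 .$$
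Choose $v\in\mathbb C^2$ with $|v_a|^2=\frac25\sin(2\pi a/5)$ for $a=1,2$. Orthogonality of sines on $\mathbb Z/5$ gives
$$2\operatorname{Im}\langle A^hv,v\rangle=\frac45\sum_{a=1}^2\sin\frac{2\pi a}5\,\sin\frac{2\pi ah}5=\psi(h).$$
So the matrix of $2\operatorname{Im}\langle\,,\rangle$ on $v,Av,A^2v,A^3v$ is integral with Pfaffian $\pm1$. These four vectors therefore span an $A$-invariant lattice $L$ of covolume $1/4$.

Fix an integer $N\ge1$ and put $c=1/(5N)$. Then $E(L,L)\subset10\mathbb Z$, so the constant function $1$ is an invariant semicharacter. For $\beta=1,2$ define
$$\Gamma_\beta=\big\langle L\times c\mathbb Z,\ (0,\beta c/5,A)\big\rangle,\qquad M_\beta=\Gamma_\beta\backslash\mathbb H .$$

If $b=(1-A)z\in L$, then $z\in\frac15L$. So $\frac12E(z,Az)=\frac12E(b,Az)$ is an integer, and $Q_5=0$. By Theorem B, both groups are torsion-free.

The integer $N$ is determined by the commutator form $E$ on $L$. So different values of $N$ give different pairs, even up to rescaling.

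**(a)** Each nontrivial power $A^h$ has the same fixed set in $V/L$, consisting of $|\det(1-A)|^2=5$ points. By (5), $\epsilon(A^h,Y)=\zeta^{h\beta}$ at each of them. With $j=k+1$ and $n\ge1$, formula (2) gives
$$m_\beta(n,k)=20N^2n^2j+\sum_{x^5=1,\ x\ne1}\frac{x^{\beta n}}{(1-x)(1-x^2)}\cdot\frac{x^{-j}-x^{-2j}}{x^{-1}-x^{-2}}.$$
For each such $x$,
$$(1-x)(1-x^2)(x^{-1}-x^{-2})(x-x^{-1})=\prod_{h=1}^4(1-x^h)=5 .$$
Also $\frac15\sum_x(x-x^{-1})x^{-u}=\psi(u)$ for every integer $u$. Hence
$$m_\beta(\pm n,k)=20N^2n^2j+\psi(j-\beta n)-\psi(2j-\beta n).$$
The difference $D(n,j)=m_1(n,j-1)-m_2(n,j-1)$ is therefore
$$D(n,j)=\psi(j-n)+\psi(2j-2n)-\psi(2j-n)-\psi(j-2n).$$
Since $\psi$ is odd, $D(j,n)=-D(n,j)$.

The corresponding eigenvalue of $\Delta_b$ is $\frac{4\pi}c\,nj$, which is symmetric in $n$ and $j$. Both variables run over all positive integers. So
$$\sum_{nj=\ell}D(n,j)=0\qquad\text{for every }\ell\ge1 .$$
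The two manifolds have the same base orbifold, so their spectra on $\ker T$ also agree. This proves (a).

**(b)** We have $D(1,2)=1$, so the joint spectra differ.

For $n\neq0$, the Kohn Laplacian $\Delta_b+2iT$ has the eigenvalue $\frac{4\pi}c(|n|j-n)$. This equals $4\pi/c$ only for $(n,j)=(1,2)$. So the multiplicities of $4\pi/c$ on $M_1$ and $M_2$ differ by one.

The operator $\Delta_b-\varepsilon T^2$ has the eigenvalue $\frac{4\pi}c|n|j+\varepsilon(2\pi n/c)^2$. Compared with its value at $(|n|,j)=(1,2)$, this is strictly smaller at $(1,1)$ and strictly larger at every other pair. So the multiplicities of that value differ by two.

**(c)** The group $\Pi=L\rtimes\langle A\rangle$ has trivial centre, so the centre of $\Gamma_\beta$ is generated by $\kappa=(0,c,1)$. The subgroup $L\subset\Pi$ is characteristic, since it consists of the identity and the elements of infinite order.

An element $\gamma\in\Gamma_\beta$ with linear part $A^h\ne1$ preserves a vertical line. By (5), it translates that line by an element of $c(h\beta/5+\mathbb Z)$. Thus
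$$\gamma^5=\kappa^u\quad\text{for some }u\equiv h\beta\pmod5.\tag{8}$$

Suppose $\phi:\Gamma_1\to\Gamma_2$ is an isomorphism. Then $\phi(\kappa)=\kappa^\eta$ with $\eta=\pm1$. The map $\phi$ induces an automorphism $P$ of $L$, which we extend real-linearly to $V$.

The element $(0,c/5,A)\in\Gamma_1$ has fifth power $\kappa$. Let $A^h\neq1$ be the linear part of its image. By (8), $2h\equiv\eta$, so $h\equiv\pm2\pmod5$. Conjugation and commutators give
$$PA=A^hP,\qquad E(Pz,Pz')=\eta E(z,z').$$
Hence $E(A^hPz,Pz)=\eta E(Az,z)$ for all $z\in V$. On the other hand,
$$E(A^hz,z)=\frac4c\Big(\sin\frac{2\pi h}5\,|z_1|^2+\sin\frac{4\pi h}5\,|z_2|^2\Big).$$
This quadratic form is definite for $h=1$ and indefinite for $h\equiv\pm2$, a contradiction. So $\Gamma_1\not\cong\Gamma_2$. ∎

**What remains open.** Theorem A has no restriction on the holonomy, but Theorem B classifies only the groups whose holonomy is cyclic and acts freely on nonzero vectors. I do not know whether Theorem C(c) holds among all pseudo-Hermitian manifolds, or whether pairs as in Theorem D exist in every odd dimension above five.
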